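\documentclass[aps,prd,onecolumn,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Optimal Black Hole Seeds for Upward Tunneling Between Schwarzschild-de Sitter Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dominant thin wall instanton by which a black hole seeds a transition to a de Sitter vacuum of higher energy, for all masses, tensions and positive cosmological constants. Numerical work on light seeds suggested that the preferred final state is always free of black holes. We prove that this holds for every seed that can tunnel if and only if the initial cosmological constant does not exceed an explicit threshold. Above the threshold, heavy seeds must leave a remnant. In both regimes, every seed that can tunnel has an exponent below the Lee-Weinberg value. There is a unique optimal seed, whose exponent is given in closed form. The ratio of this exponent to the Lee-Weinberg one is shown to fall strictly from one to zero as the initial cosmological constant is raised. Finally, we obtain a sharp lower bound on the exponent that is independent of the masses and of the tension.
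\end{abstract}

\maketitle

\section{Introduction}

The semiclassical theory of vacuum decay goes back to Coleman and De Luccia \cite{Coleman,CDL}. Lee and Weinberg observed that, when both vacua are de Sitter, the same instanton also describes a jump to the vacuum of higher energy \cite{LW}. Black holes were considered as nucleation sites in \cite{Hiscock}, and the thin wall action with conical singularities was derived in \cite{GMW,BGM}. For downward tunneling, the latter papers found numerically that the dominant bubble either removes the black hole or is static, and that sufficiently heavy seeds give a larger exponent than no seed at all. The relation between the mass derivative of the action and the period of the wall was pointed out in \cite{MY}.

Less is known about the upward direction, which bears on how an inflating region can form. False vacuum bubbles with a de Sitter interior were treated by WKB methods in \cite{FGG,FMP,AJ}, and transitions with a mass on both sides in \cite{CAMQ}. Static bubbles with a de Sitter interior were constructed in \cite{GHTW,GM}, and a seeded version of the Hawking-Moss transition was proposed in \cite{GMO,GMOP}. The work closest to ours is that of Pasmatsiou \cite{Pas}, who applied the action of \cite{GMW,BGM} to upward tunneling between Schwarzschild-de Sitter (SdS) spacetimes. Among a few pairs of light masses, the final state without a black hole had the smallest exponent. The gain over the unseeded process reached about ten percent and grew with the initial cosmological constant. The rest of the parameter space was left open.

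In this paper, we solve this problem analytically. Let the initial and final cosmological constants be $\epsilon>0$ and $\epsilon+\delta>\epsilon$, let $\sigma$ be the tension, and put $\kappa=4\pi\sigma$ in Planck units. We write $B_0$ for the Lee-Weinberg exponent and $B_*(M)$ for the least exponent available to a seed of mass $M$. The answer depends on a critical mass $M_c$, given in (\ref{Mc}), and on the threshold
\begin{equation}\label{epsstar}
\epsilon_*=\tfrac12\left(\delta+3\kappa^2\right).
\end{equation}
We prove the following statements.
\begin{itemize}
\item[(i)] For $M\le M_c$, the dominant final state has no black hole. For $M>M_c$, there is no instanton if $\epsilon\le\epsilon_*$. If $\epsilon>\epsilon_*$, every seed between $M_c$ and the Nariai mass can tunnel but must leave a remnant, and the dominant wall is static.
\item[(ii)] Every seed that can tunnel satisfies $B_*(M)<B_0$. The function $B_*$ decreases strictly up to $M_c$ and increases strictly beyond it. Its minimum $B_{\min}$ is given by (\ref{Bmin}).
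\item[(iii)] At fixed $\delta$ and $\sigma$, the ratio $B_{\min}/B_0$ decreases strictly from $1$ to $0$ as $\epsilon$ runs from $0$ to $\infty$.
\item[(iv)] For all masses and tensions, the exponent obeys the sharp bound
\begin{equation}\label{bound}
B>\frac{3\pi\left(\sqrt{\epsilon+4\delta}-\sqrt{\epsilon}\right)^2}{4\epsilon(\epsilon+\delta)} .
\end{equation}
\end{itemize}
As in \cite{Pas}, we consider spherically symmetric thin walls, take one oscillation of the wall, and ignore the prefactor of the rate. The Euclidean prescription for the rate is an assumption, while everything that follows from it is derived exactly.

The paper is arranged as follows. In section \ref{sec2} we set up the instanton and its two elementary limits. In section \ref{sec3} we minimize the exponent over both masses and obtain (i) and (ii). Section \ref{sec4} deals with the cosmological constant and the tension, and gives (iii) and (iv). We conclude in section \ref{sec5}. The inequalities used along the way are proved in three appendices.

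\section{The instanton and its action}\label{sec2}

On the two sides of the wall, the Euclidean metric is
\begin{equation}
ds^2=f_\pm d\tau_\pm^2+\frac{dr^2}{f_\pm}+r^2d\Omega^2,\qquad f_\pm=1-\frac{2M_\pm}{r}-H_\pm^2r^2,
\end{equation}
with $3H_-^2=\epsilon$ and $3H_+^2=\epsilon+\delta$. For upward tunneling, $M_-\ge0$ is the seed mass and $M_+\ge0$ is the final mass. We drop the label $\pm$ in formulas that hold on either side. The black hole and cosmological horizons are at $r_h$ and $r_c$, with inverse temperatures $\beta_h=4\pi/f'(r_h)$ and $\beta_c=-4\pi/f'(r_c)$. We put $r_h=0$ when the mass vanishes. The Nariai mass of the initial vacuum is $M_N=1/(\sqrt{27}H_-)$.

The wall lies at $r=R(\lambda)$, where $\lambda$ is its proper time. We define $k_-=f_-\dot\tau_-$ and $k_+=-f_+\dot\tau_+$, so that each $k$ is the derivative of $r$ along the normal pointing out of the corresponding region. The junction conditions \cite{Israel} are $k_++k_-=\kappa R$ and $\dot R^2=f_\pm-k_\pm^2$. They give
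\begin{equation}\label{k}
k_\pm(r)=c_\pm r\pm\frac{b}{r^2},\qquad c_\pm=\frac{\kappa}{2}\mp\frac{\delta}{6\kappa},\qquad b=\frac{M_--M_+}{\kappa},
\end{equation}
and
\begin{equation}\label{wall}
\dot R^2=1-\frac{R^2}{\rho^2}-\frac{2\mu}{R}-\frac{b^2}{R^4},\qquad \frac1{\rho^2}=c_\pm^2+H_\pm^2,\qquad \mu=M_\pm\pm bc_\pm .
\end{equation}
We will use the dimensionless parameters
\begin{equation}
a_\pm=\rho c_\pm,\qquad |a_+|<a_-<1,\qquad 1-a_\pm^2=\rho^2H_\pm^2,\qquad a_++a_-=\kappa\rho .
\end{equation}
Since $R\dot R^2$ is a strictly concave function of $R>0$, the wall oscillates between two turning points $R_1<R_2$, or is static, or does not exist.

\subsection{Tunneling upward in the potential}

For $\dot\tau_\pm>0$, the action of one oscillation, including the conical singularities, is \cite{GMW,BGM}
\begin{equation}\label{IGMW}
I=-\pi r_{h-}^2-\pi r_{c+}^2+\frac14\sum_\pm\oint\left(R^2f_\pm'-2Rf_\pm\right)\frac{k_\pm}{f_\pm}\,d\lambda .
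\end{equation}
Each area term belongs to a horizon contained in the instanton. We also need walls on which $\dot\tau_\pm$ is not positive, since $M_+=0<M_-$ always gives $k_+(R_1)>0$. When a turning point passes through a horizon, that horizon enters or leaves the geometry, and the integral in (\ref{IGMW}) jumps by its entropy. A region contains its black hole horizon if $k(R_1)>0$, and its cosmological horizon if $k(R_2)<0$. We keep the area terms accordingly.\footnote{In \cite{Pas} the two area terms of (\ref{IGMW}) are written for all walls. That expression agrees with ours for $\dot\tau_\pm>0$. Otherwise it can differ by horizon entropies, and it is discontinuous at the crossings.}

The result takes a simple form in terms of the angle that appears in the Hamiltonian approach \cite{FMP,AJ},
\begin{equation}
\theta(r)=\arccos\left(k/\sqrt f\right),
\end{equation}
which we set to $0$ where $k\ge\sqrt f$ and to $\pi$ where $k\le-\sqrt f$. Between the turning points, $\theta'=(kf'/2f-k')/|\dot R|$. Since $k_+'+k_-'=(k_++k_-)/r$, the last term of (\ref{IGMW}) equals $\sum_\pm\int r^2d\theta_\pm$. Integrating by parts and adding the area terms, we find in all cases
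\begin{equation}\label{J}
I=J_++J_-,\qquad J=-\pi r_h^2-2\int_{r_h}^{r_c}r\,\theta(r)\,dr .
\end{equation}
This is continuous in both masses, including at zero mass and in the static limit. Following \cite{LW,Pas}, the rate is $\Gamma\propto e^{-B}$, where $B$ is obtained by subtracting the action of the initial SdS spacetime,
\begin{equation}\label{B}
B(M_-,M_+)=I+\pi r_{h-}^2+\pi r_{c-}^2 .
\end{equation}

\subsection{Limiting case of zero masses}

For $M_\pm=0$ we have $k=cr$. At fixed $H$, (\ref{J}) gives $\partial J/\partial c=\pi\rho^3/2$, and $J=-\pi/(2H^2)$ at $c=0$. Hence $J=-\pi(1-c\rho)/(2H^2)$, and we recover the Lee-Weinberg exponent in the form
\begin{equation}\label{B0}
B_0=S_0L,\qquad S_0=\frac{3\pi}{\epsilon},\qquad L=\frac{(1+a_-)(a_-+a_+)}{2(1+a_+)} .
\end{equation}
Here $S_0$ is the entropy of the initial de Sitter vacuum, and $0<L<1$.

\subsection{Limiting case of a static wall}

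By (\ref{wall}), a wall exists if and only if
\begin{equation}
\mu\le\mu_s(b)\equiv\max_{r>0}\frac12\left(r-\frac{r^3}{\rho^2}-\frac{b^2}{r^3}\right),
\end{equation}
and it is static when equality holds. If the maximum is attained at $R$ and we put $\eta=b\rho/R^3$, then
\begin{equation}\label{eta}
R=\frac{\rho}{\sqrt{3(1-\eta^2)}},\qquad b=\frac{\eta R^3}{\rho},\qquad \mu_s=(1-2\eta^2)\frac{R^3}{\rho^2},\qquad \frac{d\mu_s}{db}=-\frac{\eta}{\rho}.
\end{equation}
As $\eta$ runs over $(-1,1)$, $b$ increases through all real values. On the static wall,
\begin{equation}\label{static}
M_\pm^s=\frac{R^3}{\rho^2}\left(1-2\eta^2\mp a_\pm\eta\right),\qquad k_\pm=\frac{R}{\rho}\,(a_\pm\pm\eta),\qquad \frac{dM_\pm^s}{db}=\mp\frac{k_\pm}{R}.
\end{equation}
The angle $\theta$ is now constant, so that $J=-\pi r_h^2$ if $k>0$ and $J=-\pi r_c^2$ if $k<0$.

For $\eta>0$, the mass $M_+^s$ is positive below, and negative above,
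\begin{equation}\label{Mc}
\eta_c=\frac{\sqrt{a_+^2+8}-a_+}{4}\in\left(\tfrac12,1\right).\qquad\text{We define}\qquad M_c=M_-^s(\eta_c)=\frac{\kappa\rho^2\,\eta_c}{\left[3(1-\eta_c^2)\right]^{3/2}} .
\end{equation}
This is the mass of the static bubble of \cite{GHTW,GM}. Since $1-2a_-^2-a_+a_-=\rho^2(\epsilon-\epsilon_*)/3$, we have
\begin{equation}\label{regime}
\mathrm{sgn}(\eta_c-a_-)=\mathrm{sgn}(\epsilon-\epsilon_*).
\end{equation}
The value $\epsilon=\epsilon_*$ is known as the point where that bubble reaches the Nariai mass \cite{GHTW,GM,AJ}. We will see that it also decides whether a remnant can be avoided.

\section{Exact analysis of upward tunneling}\label{sec3}

\subsection{Dependence on the masses}

We vary one of the masses in (\ref{J}), taking it to be positive and the wall to be oscillating. Between the turning points, $d\theta=(k\,df/2f-dk)/|\dot R|$ at fixed $r$. The terms containing $dk$ cancel between the two sides, because $k_++k_-$ is fixed. Using also $d(\pi r_h^2)=\beta_h\,dM$ and $d(\pi r_c^2)=-\beta_c\,dM$, we obtain
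\begin{equation}\label{D}
\frac{\partial I}{\partial M_\pm}=D_\pm,\qquad D=\oint\frac{k}{f}\,d\lambda-\beta_h\,\Theta\big(k(R_1)\big)+\beta_c\,\Theta\big(-k(R_2)\big),
\end{equation}
where $\Theta$ is the step function.\footnote{The calculation assumes that no turning point lies on a horizon. If $f=k=0$ at some $r$ on one side, then $f=\kappa^2r^2$ on the other. With one mass fixed, this leaves finitely many values of $r$, and each determines $b$. Since $I$ is continuous and $D$ extends continuously by (\ref{contour}), the formula holds at these points as well.} For the black hole side of a wall with $\dot\tau_\pm>0$, this is the relation of \cite{MY}.

The sign of $D$ is not evident, because it compares the period of the wall with those of the horizons. In Appendix \ref{appA} we prove that, for every oscillating wall,
\begin{equation}\label{key}
0<D<\beta_c-\beta_h .
\end{equation}
The subtraction in (\ref{B}) contributes $\beta_{h-}-\beta_{c-}$ to the derivative with respect to the seed mass. The two halves of (\ref{key}) therefore give
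\begin{equation}\label{mono}
\frac{\partial B}{\partial M_+}>0,\qquad \frac{\partial B}{\partial M_-}<0 .
\end{equation}
For a given seed, the dominant instanton is thus the one with the least allowed final mass.

\subsection{The dominant final state}

Let us fix a seed $0<M<M_N$ and label the final mass $M_+=M-\kappa b$ by $\eta$, through (\ref{eta}). A wall exists if and only if $M\le M_-^s(\eta)$. By (\ref{static}), $M^s_-$ increases for $\eta<a_-$, reaches $M_N$ at $\eta=a_-$, and decreases for $\eta>a_-$. It tends to $-\infty$ as $\eta\to\pm1$. The allowed values of $\eta$ therefore form an interval $[\eta_1,\eta_2]$, with $\eta_1<a_-<\eta_2$.

Across this interval, $M_+$ decreases from $M_+^s(\eta_1)$ to $M_+^s(\eta_2)$, and it remains to impose $M_+\ge0$. The upper end is nonnegative if and only if $\eta_1\le\eta_c$, since $M_+\ge M$ whenever $\eta\le0$. The lower end is positive if and only if $\eta_2<\eta_c$. By (\ref{regime}), there are two cases.
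\begin{itemize}
\item Small cosmological constant ($\epsilon\le\epsilon_*$)

Here $\eta_c\le a_-<\eta_2$, so the lower end is negative. The condition $\eta_1\le\eta_c$ is equivalent to $M\le M_c$. Such seeds can reach $M_+=0$, which dominates by (\ref{mono}). Heavier seeds have no instanton.

\item Large cosmological constant ($\epsilon>\epsilon_*$)

Here $\eta_1<a_-<\eta_c$, so every seed can tunnel. The condition $\eta_2\ge\eta_c$ is equivalent to $M\le M_c$, and then $M_+=0$ again dominates. For $M_c<M<M_N$, every instanton has $M_+\ge M_+^s(\eta_2)>0$, and the static wall at $\eta_2$ dominates. It has $k_-<0<k_+$, so the bubble contains a black hole and
\begin{equation}\label{Bstatic}
B_*(M)=\pi\left(r_{h-}^2-r_{h+}^2\right).
\end{equation}
\end{itemize}
This proves (i). The conclusion drawn in \cite{Pas} from light seeds is correct up to $M_c$, and fails beyond it.

\subsection{The optimal seed}

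For $0\le M\le M_c$ we have $B_*(M)=B(M,0)$, which decreases strictly from $B_0$ by (\ref{mono}). On the static branch, (\ref{static}) gives $dM_+/dM=k_+/|k_-|$, and so
\begin{equation}\label{slope}
\frac{dB_*}{dM}=\frac{\beta_{h-}|k_-|-\beta_{h+}k_+}{|k_-|}.
\end{equation}
Since $|k|=\sqrt f$ on a static wall, the numerator compares the inverse temperatures of the two black holes as measured at the wall. In Appendix \ref{appB} we show that it is positive. We also show there that $B_*$ stays below $B_0$ even in the limit $M\to M_N$. Consequently $B_*(M)<B_0$ for every seed that can tunnel, in contrast with downward tunneling \cite{GMW,BGM}, and the minimum is attained only at $M_c$.

At $M_c$ the wall is static and $J_+=0$. Then (\ref{B}) gives $B=\pi r_{h-}^2$ for $\epsilon>\epsilon_*$, where $k_-<0$, and $B=\pi r_{c-}^2$ for $\epsilon<\epsilon_*$, where $k_->0$. Solving $f_-=0$, we can write both results as
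\begin{equation}\label{Bmin}
B_{\min}=\frac43\,S_0\sin^2\phi,\qquad \sin3\phi=\frac{M_c}{M_N},
\end{equation}
with $0<\phi\le\pi/6$ for $\epsilon\ge\epsilon_*$ and $\pi/6\le\phi<\pi/3$ for $\epsilon\le\epsilon_*$. This proves (ii).

\section{Effect of the cosmological constant and the tension}\label{sec4}

In this section and in Appendix \ref{appC} we write $a=a_-$ and $\eta=\eta_c$, so that $a_+=(1-2\eta^2)/\eta$. From (\ref{static}),
\begin{equation}\label{q}
\sin3\phi=\frac{(1-2\eta^2+a\eta)\sqrt{1-a^2}}{(1-\eta^2)^{3/2}} .
\end{equation}
Differentiating, and using $\eta^2da_+=-(1+2\eta^2)\,d\eta$, we find
\begin{equation}\label{dq}
3\cot3\phi\;d\phi=\frac{\eta-a}{\eta(a+a_+)}\left[\frac{1+2a\eta}{1-a^2}\,da+\frac{\eta^2}{1-\eta^2}\,da_+\right].
\end{equation}
By (\ref{regime}), $\cot3\phi$ and $\eta-a$ have the same sign, and they vanish only at $\epsilon=\epsilon_*$.

We first shift the potential at fixed $\delta$ and $\kappa$. The constants $c_\pm$ do not change, so raising $\epsilon$ amounts to lowering $\rho$, with $a$ and $a_+$ proportional to $\rho$. Then (\ref{dq}) reduces to
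\begin{equation}\label{drho}
3\cot3\phi\;\frac{d\phi}{d\ln\rho}=\frac{\eta^2-a^2}{(1-a^2)(1-\eta^2)} .
\end{equation}
Thus $B_{\min}/S_0$ decreases with $\epsilon$. So does $B_0/S_0$, but in Appendix \ref{appC} we prove that the first decreases faster,
\begin{equation}\label{ratio}
\frac{d}{d\epsilon}\,\frac{B_{\min}}{B_0}<0\qquad(\epsilon\ne\epsilon_*).
\end{equation}
As $\epsilon\to0$ we have $a\to1$, $\phi\to\pi/3$ and $L\to1$, so the ratio tends to one. As $\epsilon\to\infty$ we have $\rho H_-\to1$ and $\eta\to1/\sqrt2$. Then $M_c\simeq2\kappa\rho^2/\sqrt{27}$, $B_{\min}\simeq4\pi M_c^2$ and $B_0\simeq\pi\kappa\rho^3/2$, which gives
\begin{equation}
\frac{B_{\min}}{B_0}\simeq\frac{32}{27}\,\kappa\sqrt{\frac{3}{\epsilon}}\longrightarrow0 .
\end{equation}
This proves (iii), and makes precise the observation of \cite{Pas} that a black hole needs a cosmological constant to be effective. As $\epsilon\to0$, the fractional reduction of the exponent vanishes uniformly over all masses. At large $\epsilon$, the optimal seed removes almost all of it.

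As an example, take $\delta=3\kappa^2$, for which $a_+=0$ and $\epsilon_*=\delta$. With $\tan\alpha=\sqrt{\delta/\epsilon}$ we have $a=\sin\alpha$ and $\phi=2\alpha/3$, so that
\begin{equation}
\frac{B_{\min}}{B_0}=\frac{8\sin^2(2\alpha/3)}{3\sin\alpha\,(1+\sin\alpha)} .
\end{equation}
The ratio is $0.55$ at $\epsilon=\delta$ and $0.42$ at $\epsilon=3\delta$.

Next, we vary the tension at fixed $\epsilon$ and $\delta$. The parameter $a_+=c_+/\sqrt{c_+^2+H_+^2}$ increases with $\kappa$, and $(1-a^2)/(1-a_+^2)$ is constant. Using $1-a_+^2=(1-\eta^2)(4\eta^2-1)/\eta^2$ in (\ref{dq}), we get
\begin{equation}
3\cot3\phi\;\frac{d\phi}{da_+}=\frac{\eta(\eta-a)}{a(1-\eta^2)(4\eta^2-1)} .
\end{equation}
Hence $B_{\min}$ increases strictly with the tension, and its infimum is reached as $\kappa\to0$. In that limit $\eta\to1$, $3(1-\eta^2)\simeq\rho^2H_+^2$ and $\rho\simeq6\kappa/\delta$, so $M_c\to\delta/(6H_+^3)$. With $x=\epsilon/(\epsilon+\delta)$, the two horizons of this seed are at
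\begin{equation}
H_-r=\sqrt x\qquad\text{and}\qquad H_-r=\tfrac12\left(\sqrt{4-3x}-\sqrt x\right).
\end{equation}
The second is the black hole horizon for $\epsilon>\delta/2$ and the cosmological horizon for $\epsilon<\delta/2$. In either case it is the one selected by (\ref{Bmin}). Its entropy is the right hand side of (\ref{bound}), which proves (iv), including sharpness. For $\epsilon>\delta/2$, the bound has the same form as the least seeded Hawking-Moss exponent of \cite{GMOP}, with the top of the barrier replaced by the false vacuum.

\section{Conclusion}\label{sec5}

We have minimized the thin wall exponent for upward tunneling over the seed and final masses. Seeds up to $M_c$ tunnel preferentially to a region of pure de Sitter space. Heavier seeds can tunnel only if $\epsilon>\epsilon_*$, and then they always leave a black hole inside the bubble. The initial cosmological constant therefore has two effects. It strengthens the catalysis, to the point that $B_{\min}/B_0$ becomes arbitrarily small, and it opens a range of masses for which the inhomogeneity survives the transition.

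The seed has to be present beforehand. Since $I(M,0)$ increases with $M$, the entropy cost $S_0-\pi r_{h-}^2-\pi r_{c-}^2$ of creating it by a fluctuation exceeds the gain $B_0-B(M,0)$. At $M=M_c$, this agrees with the numerical comparison in \cite{GM}.

Our results hold within the Euclidean prescription (\ref{B}), whose interpretation is less secure when the instanton does not contain the initial cosmological horizon \cite{GM}. This happens at the optimum for $\epsilon<\epsilon_*$. For $\epsilon>\epsilon_*$, the optimal instanton is an ordinary static bubble inside that horizon. We have not considered the Farhi-Guth-Guven process, thick walls, or bubbles that are not centered on the black hole. The last of these are known to matter for thermal downward decay \cite{BSS,GLM}, and it would be interesting to study them in the upward direction.

\appendix

\section{Period of the wall}\label{appA}

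Here we prove (\ref{key}). Only one side is involved. We fix $f=1-2M/r-H^2r^2$, with $H>0$ and $0<r_h<r_c$, and let $k=cr+b/r^2$, where $b$ and $c$ are any real numbers for which the wall oscillates. With $\rho^{-2}=c^2+H^2$ and $\mu=M+bc$, we define
\begin{equation}
w^2=k^2-f=\frac{r^2}{\rho^2}-1+\frac{2\mu}{r}+\frac{b^2}{r^4}.
\end{equation}
We cut $w$ along $[R_1,R_2]$ and take it positive for $r>R_2$, so that it is negative for $0<r<R_1$. Let $C$ be a narrow counterclockwise loop around $[r_h,r_c]$. Then
\begin{equation}\label{contour}
D=-i\oint_C\left(\frac kw-1\right)\frac{dr}{f}.
\end{equation}
Indeed, the cut gives the integral in (\ref{D}). There is a pole at $r_h$ only if $k(R_1)>0$, and it gives $-\beta_h$. There is a pole at $r_c$ only if $k(R_2)<0$, and it gives $\beta_c$.

The expression (\ref{contour}) is analytic in $b$ and $c$, and continuous up to the static limit. It also gives
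\begin{equation}
D(b,c)+D(-b,-c)=\beta_c-\beta_h,
\end{equation}
so it suffices to prove $D>0$. We do this first for static walls, and then deform any other wall into a static one without increasing $D$.

\subsection{Static walls}

On a static wall, $k^2=f$ and $2kk'=f'$ at $r=R$. Since $f'$ does not vanish at the horizons, $r_h<R<r_c$ and $k\ne0$. Near $R$ we have $w\simeq\omega(r-R)$, with $\omega>0$ and $\omega^2=k'^2+kk''-f''/2$. Hence
\begin{equation}
D=\frac{2\pi}{k\omega}-\beta_h\quad(k>0),\qquad D=\beta_c-\frac{2\pi}{|k|\omega}\quad(k<0).
\end{equation}
Using $k''=2(k-rk')/r^2$, we find $k^2\omega^2=\Phi(R)$, where
\begin{equation}
\Phi(r)=\frac{f'^2}{4}-\frac{ff''}{2}+\frac{f(2f-rf')}{r^2},\qquad \Phi'(r)=-\frac{4(r-3M)^2}{r^5}.
\end{equation}
Thus $\Phi$ decreases strictly from $(2\pi/\beta_h)^2$ at $r_h$ to $(2\pi/\beta_c)^2$ at $r_c$. It follows that $\beta_h<2\pi/(|k|\omega)<\beta_c$, and $D>0$ for both signs of $k$.

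\subsection{Deformation to a static wall}

Starting from an oscillating wall, we increase $c$ along the curve
\begin{equation}
b\sqrt{c^2+H^2}+M\,\mathrm{arsinh}(c/H)=\text{const},\qquad\text{on which}\qquad\frac{db}{dc}=-\mu\rho^2 .
\end{equation}
As $c\to\infty$ we have $b\to0$, so eventually $k^2>f$ on all of $[r_h,r_c]$. There is therefore a first value of $c$ at which the wall becomes static. Until then,
\begin{equation}
\frac{dk}{dc}=r-\frac{\mu\rho^2}{r^2}=\rho^2\left(ww'+\frac{2b^2}{r^5}\right),\qquad \frac{\partial}{\partial k}\,\frac{k}{fw}=-\frac1{w^3}.
\end{equation}
The term $w'/w^2$ integrates to zero around $C$, which leaves
\begin{equation}
\frac{dD}{dc}=-2\rho^2b^2N,\qquad N=-i\oint_C\frac{r\,dr}{(r^2w)^3}.
\end{equation}
If $N>0$ whenever $b\neq0$, then $D$ is at least its value on the static wall, and the proof is complete.

\subsection{Positivity of $N$}

Let $b\ne0$, and write $(r^2w)^2=V(r)+b^2$, with $V=r^6/\rho^2-r^4+2\mu r^3$. Note that $V<0$ on $[R_1,R_2]$. If $\mu>0$, then on the positive axis $V$ rises to a nondegenerate maximum at some $r_0<R_1$, falls to a negative minimum, and rises again. If $\mu\le0$, it only falls and rises, and we put $r_0=0$. In both cases $v_0=V(r_0)\ge0$.

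Consider the equation $V(r)=v$ for $v>v_0$. It has no imaginary roots, since $\mathrm{Re}\,V\le0$ on the imaginary axis. The number of roots in the right half plane is therefore independent of $v$, and the limit $v\to\infty$ shows that it is three. Exactly one of them is real, and it is simple. Hence there is exactly one root $r(v)$ in the open first quadrant, and it depends smoothly on $v$.

Near $r_0$, the difference $V-v_0$ is a negative multiple of $(r-r_0)^2$, $r^3$ or $r^4$ to leading order, for $\mu>0$, $\mu<0$ or $\mu=0$ respectively. In each case $r(v)\to r_0$ as $v\to v_0$. As $v\to\infty$, $\arg r(v)\to\pi/3$. So $r(v)$ traces a simple curve $\gamma$ from $r_0$ to infinity.

On $\gamma$ and on its complex conjugate, $V+b^2$ is positive. Along a large arc joining them, its argument increases by $4\pi$. The region between the two curves thus contains exactly two zeros of $V+b^2$, namely $R_1$ and $R_2$. We may therefore open $C$ onto these curves. The arc does not contribute, and $r^2w=-\sqrt{v+b^2}$ on $\gamma$. Integrating by parts, we obtain
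\begin{equation}
N=\int_\gamma\frac{d\,\mathrm{Im}(r^2)}{(v+b^2)^{3/2}}=\frac32\int_{v_0}^\infty\frac{\mathrm{Im}\,[r(v)^2]}{(v+b^2)^{5/2}}\,dv>0,
\end{equation}
because $\gamma$ lies in the first quadrant.

\section{The static branch}\label{appB}

\subsection{Local temperatures}

We prove that $\beta_{h-}|k_-|>\beta_{h+}k_+$ for the static walls with $a_-<\eta<\eta_c$. Keeping $b>0$, $\rho$, $\mu$ and $R$ fixed, we consider the SdS functions $f$ with
\begin{equation}
M=\mu-bc,\qquad H^2=\rho^{-2}-c^2,\qquad -c_-\le c\le c_+ .
\end{equation}
They interpolate between $f_-$ and $f_+$, with $M>0$ and $H^2>0$ throughout. Each has a static wall at $R$, on which $k=cR+b/R^2$ runs from $|k_-|$ to $k_+$. We have to show that $\beta_hk$ decreases strictly with $c$.

Put $y=r_h/R\in(0,1)$ and $n=1-3M/R$. We have $\partial f/\partial c=2(cr^3+b)/r$, which is positive for $0<r\le R$. Hence $y$ decreases strictly with $c$. The static conditions give $n=f-Rf'/2=3bk/R^2$, so $k=\nu n$ with a constant $\nu>0$. Eliminating $H$ between $f(R)=k^2$ and $f(r_h)=0$ yields
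\begin{equation}\label{horizon}
(1-y)^2(2+y)=2n(1-y^3)+3k^2y^3 .
\end{equation}
Since $f'(r_h)=2(3M-r_h)/r_h^2$, we can write
\begin{equation}
\beta_hk=\frac{2\pi R\nu}{Z},\qquad Z=\frac{1-n-y}{ny^2}>0 .
\end{equation}
Substituting $(1-y)/n=1+Zy^2$ into (\ref{horizon}), we arrive at
\begin{equation}
\Psi(y,Z)\equiv y(2+y)Z^2+\frac{2(1-y^2)}{y}\,Z-\frac{1+2y}{y^2}=3\nu^2 .
\end{equation}
Clearly $\partial_Z\Psi>0$. With $\zeta=yZ$, the other derivative satisfies
\begin{equation}
\tfrac12y^3\,\partial_y\Psi=y(1+y)\zeta^2-(1+y^2)\zeta+1+y>(1+y)\left(y\zeta^2-\zeta+1\right).
\end{equation}
The last factor is nonnegative if $y\ge1/4$. If $y<1/4$, the inequality $r_h>2M$ gives $1-n<3y/2$. Then $n>1/2$ and $\zeta<1/(2n)<1$, so the factor is positive. Thus $\partial_y\Psi>0$, and $Z$ increases as $y$ decreases. This is the required monotonicity.

\subsection{The Nariai limit}

As $M\to M_N$ we have $\eta\to a_-$, and both $R$ and $r_{h-}$ tend to $1/\sqrt\epsilon$, while $k_+\to\kappa R$. Let $y=r_{h+}/R$ in this limit. Then $B_*\to S_0(1-y^2)/3$ by (\ref{Bstatic}). On the false vacuum side $2n=(\delta+3\kappa^2)/\epsilon$, so (\ref{horizon}) becomes
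\begin{equation}\label{nariai}
(1-y)^2(2+y)=\frac\delta\epsilon\,(1-y^3)+\frac{3\kappa^2}{\epsilon}.
\end{equation}
We have to show that $(1-y^2)/3<L$. With $u=(1+a_+)/(1+a_-)\in(0,1)$, (\ref{B0}) gives $L=(a_-+a_+)/(2u)$ and $1-L=(1-a_-)(1+u)/(2u)$. Therefore
\begin{align}
\frac\delta\epsilon&=\frac{a_-^2-a_+^2}{1-a_-^2}=\frac{(1-u^2)L}{1-L},\\
\frac{3\kappa^2}{\epsilon}&=\frac{(a_-+a_+)^2}{1-a_-^2}=\frac{2u(1+u)L^2}{(1+a_-)(1-L)}<\frac{(1+3u^2)L^2}{1-L}.
\end{align}
Suppose that $L\le(1-y^2)/3$. Then $3L\le1-y^3$, and the right hand side of (\ref{nariai}) is less than
\begin{equation}
\frac{L}{1-L}\left(1-y^3+L\right)\le(1-y)^2\,\frac{(1+y)(4+4y+3y^2)}{3(2+y^2)} .
\end{equation}
This is less than $(1-y)^2(2+y)$, since
\begin{equation}
3(2+y)(2+y^2)-(1+y)(4+4y+3y^2)=8-2y-y^2>0 .
\end{equation}
We have reached a contradiction with (\ref{nariai}), so the limit of $B_*$ is below $B_0$.

\section{Monotonicity of the ratio}\label{appC}

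Here we prove (\ref{ratio}) by showing that $\sin^2\phi/L$ increases with $\rho$. We use the notation of section \ref{sec4} and take $a\neq\eta$. Expanding $1-\sin^23\phi$ with (\ref{q}) gives
\begin{equation}\label{cos}
\cos3\phi=\frac{\eta^2-a^2}{1-\eta^2}\,\sqrt{1+t},\qquad t=\frac{(1-a^2)(1-2\eta^2)}{(a+\eta)^2(1-\eta^2)},
\end{equation}
where $1+t>0$ because $\cos3\phi\ne0$. Then (\ref{drho}) becomes
\begin{equation}
\frac{d\ln\sin^2\phi}{d\ln\rho}=\frac{\tfrac23\cot\phi\,\sin3\phi}{(1-a^2)\sqrt{1+t}} .
\end{equation}
With $z=\cos\phi\in(\tfrac12,1)$, we have
\begin{equation}
\tfrac23\cot\phi\,\sin3\phi-(1+\cos3\phi)=\tfrac13(1-z)(2z-1)(2z+3)>0 .
\end{equation}
Combining this with (\ref{cos}) and $(1+t)^{-1/2}\ge1-t/2$, we obtain
\begin{equation}
\frac{d\ln\sin^2\phi}{d\ln\rho}>\frac{1}{1-a^2}\left(1-\frac t2+\frac{\eta^2-a^2}{1-\eta^2}\right)=\frac{1}{1-\eta^2}\left[1-\frac{1-2\eta^2}{2(a+\eta)^2}\right].
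\end{equation}
On the other hand, (\ref{B0}) gives
\begin{equation}
\frac{d\ln L}{d\ln\rho}=\frac{a}{1+a}+\frac{1}{1+a_+}=\frac{a}{1+a}+\frac{\eta}{(1-\eta)(1+2\eta)} .
\end{equation}
It is therefore enough to check that
\begin{equation}
\frac{1+\eta-\eta^2}{1+2\eta}>\frac{1-2\eta^2}{2(a+\eta)^2}+\frac{a(1-\eta^2)}{1+a}.
\end{equation}
There are two cases.
\begin{itemize}
\item If $\eta^2\ge1/2$, the left hand side exceeds $1/3$. The first term on the right is nonpositive, and the second is below $1/4$.
\item If $\eta^2<1/2$, the left hand side exceeds $1/2$. Since $a+\eta>a_++\eta=(1-\eta^2)/\eta$, the first term on the right is at most $\eta^2(1-2\eta^2)/[2(1-\eta^2)^2]$. This is at most $1/8$, because $(1-3\eta^2)^2\ge0$. The second term is below $3/8$, because $\eta>1/2$ and $a<1$.
\end{itemize}
The ratio $B_{\min}/B_0$ is continuous at $\epsilon_*$, so it decreases strictly for all $\epsilon>0$.

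\end{document}
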